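\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\dtt}{\frac{dt}{t}}
\newcommand{\h}[1]{H^{\infty}(\Sigma_{#1})}
\newcommand{\ho}[1]{H^{\infty}_{0}(\Sigma_{#1})}
\newcommand{\ft}{\widetilde{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Square functions and the Haar system]{Square functions on
noncommutative $L^p$-spaces and the Haar system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Junge, Le Merdy and Xu that
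a bounded $H^\infty$ functional calculus on a noncommutative
$L^p$-space yields two-sided square function estimates. We expand
the square function in the Haar system. The coefficients form an
analytic partition of unity, and both estimates follow by averaging
over signs. The same expansion gives the decomposition into column
and row parts for $p<2$.
\end{abstract}

\maketitle

\noindent
{\it 2020 Mathematics Subject Classification: Primary 47A60;
Secondary 46L52, 42B25.}

\tableofcontents

\section{Introduction.}

A square function measures a vector by splitting it into pieces
which live at different scales. For semigroups on classical
$L^p$-spaces, this method was developed by Stein \cite{S}. Cowling,
Doust, McIntosh and Yagi \cite{CDMY} later tied it to the $H^\infty$
functional calculus of McIntosh \cite{M}, and Junge, Le Merdy and Xu
\cite{JLX} carried the theory over to noncommutative $L^p$-spaces.
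The purpose of this note is to give an elementary proof of their
equivalence theorem.

Let $\M$ be a semifinite von Neumann algebra, let $1<p<\infty$, and
let $A$ be a sectorial operator on $L^p(\M)$. A non zero analytic
function $F$ on a sector, decaying at $0$ and at $\infty$, gives
rise to a column square function, which is formally
$$
\norm{x}_{F,c}=\Bignorm{\Bigl(\int_0^\infty
\bigl(F(tA)x\bigr)^*\bigl(F(tA)x\bigr)\,\dtt\Bigr)^{\frac12}}_p,
$$
and to a row square function $\norm{x}_{F,r}$, in which the two
factors are exchanged. The square function $\norm{x}_F$ is their
maximum if $p\geq2$, and the corresponding sum norm of
$t\mapsto F(tA)x$ if $p<2$. The theorem in question is
\cite[Theorem 7.6]{JLX}. It says that if $A$ has a bounded
$\h{\theta}$ functional calculus and $F$ is defined on a larger
sector, then
\begin{equation}\label{1Equiv}
\norm{x}\,\asymp\,\norm{x}_F+\norm{Px},\qquad x\in L^p(\M),
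\end{equation}
where $P$ is the natural projection onto the kernel of $A$, and that
$A^*$ satisfies square function estimates as well.

In \cite{JLX}, the upper estimate for $\norm{x}_F$ is proved by
expanding the functions $t\mapsto F(tz)$ in a frame built from the
Fourier transform, with a coefficient bound taken from
\cite[Lemma 6.5]{CDMY}. The lower estimate requires more. It uses
the Rademacher sectoriality of $A$, obtained from \cite{KW1} and the
UMD property, a theorem comparing the square functions of different
$F$'s, and a special pair of functions from \cite{CDMY}.

Shorter routes have since come from the theory of
$\gamma$-radonifying operators of Kalton and Weis \cite{KW2}; see
\cite[Section 10.4]{HNVW} for a textbook account. For the upper
estimate, one may reduce to discrete square functions of $F$ and of
its derivative, by a lemma of Veraar and Weis
\cite[Lemma 3.2]{VW}. One may also use the $\ell_1$-frame-bounded
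sets of Haak and Haase \cite{HH}, which give an abstract form to the
argument of \cite{CDMY}. The lower estimate is then usually deduced
from a dual estimate for $A^*$, Calder\'on's reproducing formula and
a duality inequality for square function norms.

We obtain both estimates from one fact about scalar functions. Let
$f_j(z)$ be the Haar coefficients of $t\mapsto F(tz)$, in the
variable $\log t$. The mean value inequality and Parseval's identity
give
\begin{equation}\label{1Partition}
\sup_z\sum_j\vert f_j(z)\vert<\infty\qquad\hbox{and}\qquad
\sum_j \overline{f_j(\overline z)}\,f_j(z)=\hbox{constant}>0.
\end{equation}
By the first property, the map taking $x$ to its square function is
bounded. By the two together, it has an explicit bounded left
inverse on the closure of the range of $A$. All estimates are made
on finite sums. No dual square function, Fourier transform or
integration in a square function space is involved. Apart from the
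definitions and the first properties of sectorial operators, we only
use the noncommutative Khintchine inequalities \cite{LP,LPP}, which
enter the proof in \cite{JLX} too.

The closest earlier arguments are those of \cite{HH} and of Haak
\cite[Section 4]{Ha}, who treats Ritt operators by means of a Riesz
basis of $\ell^2$. The idea of looking for absolutely summable
coefficients is theirs, and goes back to \cite{CDMY}. The averaging
over signs is standard for discrete square functions
\cite{KW1,HNVW}, and (\ref{3Q}) below is the form it takes in
\cite{Ha}. Analytic decompositions resembling (\ref{1Partition})
were constructed by Franks and McIntosh \cite{FM}. What we add is
that the Haar coefficients of the given function $F$ already provide
such a decomposition, so that nothing has to be constructed and no
passage between discrete and continuous square functions is needed.

Section 2 contains the definitions, and Section 3 the whole proof of
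(\ref{1Equiv}). Section 4 is a complement. There we use the same
coefficients to recover \cite[Corollary 7.9]{JLX}, which for $p<2$
splits $x$ itself into a column part and a row part when the
calculus is completely bounded.

\bigskip
We write $N(T)$ and $R(T)$ for the kernel and the range of an
operator $T$, and $R(z,A)=(z-A)^{-1}$. The symbol $\Edb$ denotes the
average over all choices of signs $\varepsilon_j=\pm1$, and $\asymp$
denotes equivalence up to positive constants. Finally we put
$\ft(z)=\overline{f(\overline z)}$.

\section{Vector-valued $L^p$-spaces and functional calculus.}

\noindent{\it 2.A. Column and row spaces.}

\smallskip
We fix a von Neumann algebra $\M$ with a normal semifinite faithful
trace $\tau$, and $1<p<\infty$. The space $X=L^p(\M)$ is reflexive,
and its dual is $L^{p'}(\M)$ for the bilinear pairing
$\langle x,y\rangle=\tau(xy)$; see \cite{PX}. Let
$H=L^2(\Rdb_+^*,\dtt)$. The spaces $L^p(\M;H_c)$ and $L^p(\M;H_r)$
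are the completions of $X\otimes H$ for the norms
\begin{equation}\label{2norms}
\begin{split}
\Bignorm{\sum_k x_k\otimes e_k}_c&=
\Bignorm{\Bigl(\sum_k x_k^*x_k\Bigr)^{\frac12}}_p,\\
\Bignorm{\sum_k x_k\otimes e_k}_r&=
\Bignorm{\Bigl(\sum_k x_kx_k^*\Bigr)^{\frac12}}_p,
\end{split}
\end{equation}
where $(e_k)_k$ is any finite orthonormal family of $H$. Both are
regarded as subspaces of the injective tensor product of $X$ and
$H$. Thus an element $U$ is determined by its slices
$\langle U,y\rangle\in H$, $y\in X^*$, which depend continuously on
$U$ and are given on elementary tensors by
$\langle x\otimes h,y\rangle=\langle x,y\rangle h$. We let
$$
E=\begin{cases}
L^p(\M;H_c)\cap L^p(\M;H_r)&\hbox{if }p\geq2,\\
L^p(\M;H_c)+L^p(\M;H_r)&\hbox{if }p<2,
\end{cases}
$$
with the usual intersection or sum norm. This is the space
$L^p(\M;H_{rad})$ of \cite{JLX}. For any orthonormal basis $(h_j)_j$
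of $H$, the coordinate projections are contractive for the norms
(\ref{2norms}), and the finite sums $\sum_jx_j\otimes h_j$ are dense
in the column space, in the row space and in $E$.

The noncommutative Khintchine inequalities of Lust-Piquard and
Pisier \cite{LP,LPP} give a constant $\kappa_p$, depending only on
$p$, such that
\begin{equation}\label{2Kh}
\kappa_p^{-1}\,\Edb\Bignorm{\sum_k\varepsilon_kx_k}\,\leq\,
\Bignorm{\sum_kx_k\otimes e_k}_E\,\leq\,
\kappa_p\,\Edb\Bignorm{\sum_k\varepsilon_kx_k}
\end{equation}
for all finite families $(x_k)_k$ in $X$ and all orthonormal
$(e_k)_k$ in $H$.

\bigskip\noindent{\it 2.B. Sectorial operators and their square
functions.}

\smallskip
For $0<\theta<\pi$, let
$\Sigma_\theta=\{z\in\Cdb^*:\vert{\rm Arg}\,z\vert<\theta\}$. We
write $\ho{\theta}$ for the algebra of analytic functions $f$ on
$\Sigma_\theta$ such that
$\vert f(z)\vert\leq Ce^{-s\vert\log\vert z\vert\vert}$ for some
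$C,s>0$, and $\norm{f}_{\infty,\theta}$ for the supremum norm. A
closed, densely defined operator $A$ on $X$ is sectorial of type
$\omega\in(0,\pi)$ if its spectrum lies in
$\overline{\Sigma_\omega}$ and $zR(z,A)$ is bounded outside every
larger sector. For $\omega<\gamma<\theta$, the formula
\begin{equation}\label{2Cauchy}
f(A)=\frac1{2\pi i}\int_{\Gamma}f(z)R(z,A)\,dz,\qquad
f\in\ho{\theta},
\end{equation}
where $\Gamma=\partial\Sigma_\gamma$ is oriented counterclockwise,
defines an algebra homomorphism. The operator $A$ has a bounded
$\h{\theta}$ functional calculus, with constant $K$, if
\begin{equation}\label{2K}
\norm{f(A)}\leq K\norm{f}_{\infty,\theta},\qquad f\in\ho{\theta}.
\end{equation}

We will need three basic facts, valid for any sectorial operator on
a reflexive space (see \cite[Theorem 3.8]{CDMY} and
\cite[Chapter 2]{Haase}). First, $X=N(A)\oplus\overline{R(A)}$; we
let $P$ be the associated projection onto $N(A)$. Second, $f(A)$
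vanishes on $N(A)$ for any $f\in\ho{\theta}$. Third, if
$g(z)=z(1+z)^{-2}$, then the range of $g(A)=A(1+A)^{-2}$ is a dense
subspace of $\overline{R(A)}$.

Let $F\in\ho{\nu}$ with $\nu>\omega$, and let $F(tA)$ be the
operator associated with $z\mapsto F(tz)$. By dominated convergence,
it depends continuously on $t>0$. For $x\in X$, we say that the
function $F(\cdot A)x$ {\it represents} $U\in E$ if for any
$y\in X^*$,
$$
\langle U,y\rangle(t)=\langle F(tA)x,y\rangle\qquad
\hbox{for almost every }t>0.
$$
Such a $U$ is unique. We set $\norm{x}_F=\norm{U}_E$ if it exists,
and $\norm{x}_F=\infty$ otherwise. The quantities $\norm{x}_{F,c}$
and $\norm{x}_{F,r}$ are defined in the same way from the column and
row spaces. These are the definitions of \cite[Section 6]{JLX}.

\section{Two-sided square function estimates.}

In this section and the next one, we fix angles
$0<\omega<\theta<\nu<\pi$ and a non zero function $F\in\ho{\nu}$. By
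analyticity $F$ does not vanish identically on $(0,\infty)$, so that
$$
c_F=\int_0^\infty\vert F(t)\vert^2\,\dtt\,>0.
$$

\medskip\noindent{\it 3.A. Haar coefficients.}

\smallskip
Let $\D$ consist of the dyadic subintervals of $[0,1)$, together
with an extra symbol $0$. The Haar basis $(b_I)_{I\in\D}$ of
$L^2[0,1)$ is given by $b_0=1$ and, for an interval $I$, by
$b_I=\vert I\vert^{-1/2}$ on its left half,
$b_I=-\vert I\vert^{-1/2}$ on its right half and $b_I=0$ elsewhere.
We put $w_0=1$ and $w_I=\vert I\vert^{3/2}$. As there are $2^m$
intervals of length $2^{-m}$,
$$
\sum_{I\in\D}w_I=1+\sum_{m\geq0}2^{-m/2}<\infty.
$$
We extend each $b_I$ by zero to $\Rdb$. For
$j=(k,I)\in\Zdb\times\D$, let
$$
h_j(t)=b_I(\log t-k)\qquad\hbox{and}\qquad
f_j(z)=\int_0^\infty F(tz)h_j(t)\,\dtt,\quad z\in\Sigma_\theta.
$$
The $h_j$'s are real valued and form an orthonormal basis of $H$.
The $f_j$'s are analytic.

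\begin{lemma}\label{3Haar}\
\begin{enumerate}
\item[(1)] There are constants $C,s>0$ such that
\begin{equation}\label{3decay}
\vert f_{k,I}(z)\vert\leq C\,w_I\,
e^{-s\vert k+\log\vert z\vert\vert},\qquad
(k,I)\in\Zdb\times\D,\ z\in\Sigma_\theta.
\end{equation}
In particular each $f_j$ belongs to $\ho{\theta}$, and
$B=\sup_{z\in\Sigma_\theta}\sum_j\vert f_j(z)\vert$ is finite.
\item[(2)] For any $z\in\Sigma_\theta$, we have
$\sum_j\ft_j(z)f_j(z)=c_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For some $s>0$, the function $\zeta\mapsto F(e^\zeta)$ is
$O(e^{-s\vert{\rm Re}\,\zeta\vert})$ on the strip
$\vert{\rm Im}\,\zeta\vert<\nu$. By Cauchy's inequality on discs of
radius $\nu-\theta$, so is its derivative on the strip
$\vert{\rm Im}\,\zeta\vert<\theta$. Hence
$\varphi(u)=F(e^{k+u}z)$ satisfies
$$
\vert\varphi(u)\vert+\vert\varphi'(u)\vert\leq
Ce^{-s\vert k+\log\vert z\vert\vert},\qquad 0\leq u\leq1,
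$$
with $C$ independent of $k\in\Zdb$ and $z\in\Sigma_\theta$. Since
$f_{k,I}(z)=\int_0^1\varphi\,b_I$, this proves (\ref{3decay}) for
$I=0$. If $I$ is an interval with left endpoint $a$, then $b_I$ has
mean zero, and
$$
\vert f_{k,I}(z)\vert=
\Bigl\vert\int_I\bigl(\varphi-\varphi(a)\bigr)b_I\Bigr\vert
\leq\vert I\vert^{3/2}\sup_I\vert\varphi'\vert.
$$
This proves (\ref{3decay}). Summing over $k$ and $I$ shows that $B$
is finite.

By (\ref{3decay}), the series in (2) converges locally uniformly, so
its sum is analytic. For $z>0$, Parseval's identity shows that this
sum is
$$
\sum_j\vert f_j(z)\vert^2=\int_0^\infty\vert F(tz)\vert^2\,\dtt=c_F.
$$
It is therefore equal to $c_F$ on the whole sector.
\end{proof}

\bigskip\noindent{\it 3.B. The equivalence theorem.}

\begin{theorem}\label{3main}
Let $1<p<\infty$, and let $A$ be a sectorial operator of type
$\omega$ on $L^p(\M)$ having a bounded $\h{\theta}$ functional
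calculus with constant $K$.
\begin{enumerate}
\item[(1)] With $L=\kappa_pKB$, we have
$$
\frac{c_F}{L}\,\norm{x-Px}\,\leq\,\norm{x}_F\,\leq\,
L\,\norm{x-Px},\qquad x\in L^p(\M).
$$
Consequently, $\norm{x}\asymp\norm{x}_F+\norm{Px}$.
\item[(2)] The same holds for $A^*$ on $L^{p'}(\M)$, with
$\kappa_{p'}$ in the place of $\kappa_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
We enumerate $\Zdb\times\D$ as $j=1,2,\ldots$, and we define
$S_N\colon X\to E$ by
$$
S_Nx=\sum_{j\leq N}f_j(A)x\otimes h_j.
$$

{\it Averaging over signs.} By (\ref{2K}) and Lemma \ref{3Haar} (1),
the operators
$$
T_\varepsilon=\sum_{j\leq N}\varepsilon_jf_j(A)
\qquad\hbox{and}\qquad
\widetilde T_\varepsilon=\sum_{j\leq N}\varepsilon_j\ft_j(A)
$$
have norm at most $KB$, for any choice of signs. Hence (\ref{2Kh})
gives
$$
\norm{S_Nx}_E\leq\kappa_p\,\Edb\norm{T_\varepsilon x}\leq L\norm{x}.
$$
It also gives, for any $x_1,\ldots,x_N\in X$,
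\begin{equation}\label{3Q}
\Bignorm{\sum_{j\leq N}\ft_j(A)x_j}
=\Bignorm{\Edb\,\widetilde T_\varepsilon
\Bigl(\sum_{j\leq N}\varepsilon_jx_j\Bigr)}
\leq L\,\Bignorm{\sum_{j\leq N}x_j\otimes h_j}_E.
\end{equation}
Thus there is an operator $Q\colon E\to X$ with $\norm{Q}\leq L$ and
$Q(x\otimes h_j)=\ft_j(A)x$ for all $x$ and $j$.

\smallskip
{\it Passing to the limit.} Let $x=g(A)x'$ for some $x'\in X$. The
function $v(z)=\frac1{2\pi i}\,g(z)R(z,A)x'$ is absolutely
integrable on $\Gamma$. By (\ref{2Cauchy}) and multiplicativity,
$$
x=\int_\Gamma v(z)\,dz\qquad\hbox{and}\qquad
f(A)x=\int_\Gamma f(z)v(z)\,dz,\quad f\in\ho{\theta}.
$$
It follows that
$\sum_j\norm{f_j(A)x}\leq B\int_\Gamma\norm{v(z)}\,\vert dz\vert$,
so that $S_Nx$ converges in $E$. Moreover
$\sum_j\vert\ft_jf_j\vert\leq B^2$, hence Lemma \ref{3Haar} (2) and
dominated convergence yield
$$
QS_Nx=\int_\Gamma\,\sum_{j\leq N}\ft_j(z)f_j(z)\,v(z)\,dz
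\ \longrightarrow\ c_F\,x.
$$
Such vectors $x$ are dense in $\overline{R(A)}$, and the $S_N$'s are
uniformly bounded and vanish on $N(A)$. Therefore $S_N$ converges
strongly on $X$ to an operator $S\colon X\to E$, and
\begin{equation}\label{3SQ}
\norm{S}\leq L,\qquad SP=0,\qquad QS=c_F\,(I_X-P).
\end{equation}

\smallskip
{\it Identifying the limit.} Let $x\in X$ and $y\in X^*$. Then
$\langle Sx,y\rangle=\sum_j\langle f_j(A)x,y\rangle h_j$ in $H$.
Each $h_j$ is bounded and has compact support in $(0,\infty)$, so
Fubini's theorem in (\ref{2Cauchy}) gives
$$
\langle f_j(A)x,y\rangle=
\int_0^\infty\langle F(tA)x,y\rangle\,h_j(t)\,\dtt.
$$
Thus on each interval $[e^k,e^{k+1})$, the function
$\langle Sx,y\rangle$ and the bounded continuous function
$\langle F(\cdot A)x,y\rangle$ have the same Haar coefficients, and
so they agree almost everywhere. This shows that $F(\cdot A)x$
represents $Sx$. In particular $\norm{x}_F=\norm{Sx}_E$.

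\smallskip
Now (1) follows from (\ref{3SQ}), since
$$
c_F\norm{x-Px}=\norm{QSx}\leq L\norm{Sx}_E\qquad\hbox{and}\qquad
\norm{Sx}_E=\norm{S(x-Px)}_E\leq L\norm{x-Px}.
$$
For (2), note that $A^*$ is densely defined, by reflexivity, and
that $R(z,A^*)=R(z,A)^*$ for our bilinear pairing. Hence $A^*$ is
sectorial of type $\omega$ and $f(A^*)=f(A)^*$ for any
$f\in\ho{\theta}$. So $A^*$ satisfies (\ref{2K}), and (1) applies
to it.
\end{proof}

Since $\nu>\theta$ and $F$ were arbitrary, this is the full
statement of \cite[Theorem 7.6]{JLX}. The constants depend only on
$p$, $\theta$, $F$ and $K$.

\begin{remark}\label{3rem}
Reflexivity was used only for the decomposition
$X=N(A)\oplus\overline{R(A)}$ and for the adjoint. Since (\ref{2Kh})
also holds for $p=1$ \cite{LPP}, the same proof gives
$\norm{x}_F\asymp\norm{x}$ for $x\in\overline{R(A)}$ in that case.
\end{remark}

\section{Column and row decompositions.}

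When $p<2$, Theorem \ref{3main} splits the function $F(\cdot A)x$
into a column part and a row part. We now show that these parts may
be taken of the form $F(\cdot A)x_1$ and $F(\cdot A)x_2$ if the
calculus is completely bounded. In \cite{JLX} this is deduced from
column and row sectoriality and from a theorem on operator valued
singular integrals. Here (\ref{3decay}) will suffice.

For an operator $T$ on $X$, let $\norm{T}_{cb}$ be the supremum over
$n$ of the norms of its entrywise extensions to $L^p(M_n(\M))$. The
quantities in (\ref{2norms}) are the norms of a column matrix and of
a row matrix. Hence $T\otimes I_H$ has norm at most $\norm{T}_{cb}$
for each of them. We assume in this section that $A$ is sectorial of
type $\omega$ and that
\begin{equation}\label{4cb}
\norm{f(A)}_{cb}\leq K\norm{f}_{\infty,\theta},\qquad
f\in\ho{\theta}.
\end{equation}

\begin{lemma}\label{4diag}
For any finite families $(\varphi_k)_k$ in $\ho{\theta}$ and
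$(x_k)_k$ in $X$, and any orthonormal family $(e_k)_k$ in $H$,
$$
\Bignorm{\sum_k\varphi_k(A)x_k\otimes e_k}_c\leq
K\,\Bigl(\sup_{z\in\Sigma_\theta}\sum_k\vert\varphi_k(z)\vert\Bigr)
\Bignorm{\sum_kx_k\otimes e_k}_c.
$$
The same holds for the row norm.
\end{lemma}

\begin{proof}
Let $T_\varepsilon=\sum_l\varepsilon_l\varphi_l(A)$. The vector on
the left equals
$\Edb\,(T_\varepsilon\otimes I_H)\bigl(\sum_k\varepsilon_kx_k\otimes
e_k\bigr)$. Signs do not change the norms (\ref{2norms}), so it
remains to apply (\ref{4cb}) to $T_\varepsilon$.
\end{proof}

\begin{theorem}\label{4main}
Let $1<p<2$ and assume (\ref{4cb}). Then
$$
\norm{x-Px}\,\asymp\,
\inf\bigl\{\norm{x_1}_{F,c}+\norm{x_2}_{F,r}\,:\,x=x_1+x_2\bigr\},
\qquad x\in L^p(\M).
$$
\end{theorem}

\begin{proof}
The infimum is at least $\norm{x}_F$, so one inequality is contained
in Theorem \ref{3main}. For the other one, let $S$ and $Q$ be the
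operators from the proof of that theorem. We claim that $SQ$ maps
the subspace $L^p(\M;H_c)$ of $E$ into itself, and is bounded for
the column norm.

For $d\in\Zdb$ and $\rho\in\Rdb$, we have
$\vert k+d+\rho\vert+\vert k+\rho\vert\geq
\frac12\vert d\vert+\frac12\vert k+\rho\vert$. Hence (\ref{3decay})
gives a constant $C_1$ such that
\begin{equation}\label{4off}
\sup_{z\in\Sigma_\theta}\sum_{k\in\Zdb}
\bigl\vert f_{k+d,I}(z)\ft_{k,J}(z)\bigr\vert
\leq C_1\,w_Iw_J\,e^{-s\vert d\vert/2},\qquad I,J\in\D,\ d\in\Zdb.
\end{equation}
Let $U=\sum_{k,J}x_{k,J}\otimes h_{k,J}$ be a finite sum. By the
definitions of $S$ and $Q$,
$$
SQU=\sum_{I,J,d}V_{I,J,d},\qquad\hbox{where}\quad
V_{I,J,d}=\sum_k\bigl(f_{k+d,I}\ft_{k,J}\bigr)(A)\,x_{k,J}\otimes
h_{k+d,I}.
$$
The terms may be grouped in this way because, by (\ref{4cb}) and
(\ref{4off}), the series over $(d,I)$ converges absolutely for each
of the finitely many pairs $(k,J)$. By Lemma \ref{4diag} and
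(\ref{4off}),
$$
\norm{V_{I,J,d}}_c\leq KC_1\,w_Iw_J\,e^{-s\vert d\vert/2}\,
\norm{U}_c.
$$
Summing over $I,J,d$ yields $\norm{SQU}_c\leq C_2\norm{U}_c$, with
$C_2$ independent of $U$. The claim follows by density, since $SQ$
is continuous on $E$. The same argument applies to the row space.

Given $x\in X$, write $Sx=U_1+U_2$ with
$\norm{U_1}_c+\norm{U_2}_r\leq2\norm{Sx}_E$, and set
$$
x_1=c_F^{-1}QU_1+Px,\qquad x_2=c_F^{-1}QU_2.
$$
By (\ref{3SQ}), $x=x_1+x_2$ and $Sx_i=c_F^{-1}SQU_i$ for $i=1,2$.
Since $F(\cdot A)x_i$ represents $Sx_i$, we obtain
$$
\norm{x_1}_{F,c}+\norm{x_2}_{F,r}\leq
2c_F^{-1}C_2\norm{Sx}_E\leq2c_F^{-1}C_2L\,\norm{x-Px}.\qedhere
$$
\end{proof}

\end{document}
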